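\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\title{Real zeros of Eulerian polynomials with prescribed major index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for all sufficiently large $N$ and every $n$, the descent
polynomial of the permutations of $\{1,\ldots,N\}$ with major index $n$
has only real zeros, and that its nonzero zeros are simple. We prove the
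same for every large multiset of size $N$ with multiplicities at most
$N^{1/15}$, when $\delta N^2\le n\le(\frac12-\delta)N^2$. Hence Simion's
real-rootedness theorem survives fixing the major index, for almost all
pairs consisting of a multiset and a major index. The
Canfield--Corteel--Savage conjecture on Durfee polynomials, recently proved
by Huang and Zhang, is this property for two letters of multiplicity at
least $n$. In the cases we treat, the number of descents conditioned on the
major index is a constant plus a sum of independent Bernoulli variables.
\end{abstract}

\section{Introduction}

Let $M=\{1^{m_1},\ldots,r^{m_r}\}$ be a multiset of size $N=\sum m_i$, with
largest multiplicity $m=\max m_i$. A descent of a permutation
$w_1\cdots w_N$ of $M$ is an index $i$ with $w_i>w_{i+1}$. We write
$\des w$ for the number of descents and $\maj w$ for their sum, the major
index. Put
\[
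 D_{M,n}(x)=\sum_{\maj w=n}x^{\des w}=\sum_dp(n,d)x^d,\qquad
 F(x,q)=\sum_nD_{M,n}(x)q^n=\sum_dF_d(q)x^d .
\]
When $m=1$, the $p(n,d)$ are the Euler--Mahonian numbers and $F(x,1)$ is
the Eulerian polynomial.

Frobenius showed that the Eulerian polynomials have only real zeros, and in
1984 Simion~\cite{Simion} proved this for $F(x,1)$ and every multiset. In
1998, Canfield, Corteel, and Savage~\cite{CCS} conjectured real-rootedness
for the polynomial that counts partitions of $n$ by the side of the Durfee
square. By a result of Sagan and Savage~\cite{SS}, that polynomial is
$D_{M,n}$ for $M=\{1^n,2^n\}$. As Haglund and Visontai~\cite{HV} pointed
out, the conjecture therefore says that, for these multisets, Simion's
theorem holds with the major index fixed. Their reformulation leads to a
general question.

\begin{question}[cf.\ Haglund--Visontai \cite{HV}]\label{question}
Does every nonzero polynomial $D_{M,n}$ have only real zeros?
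\end{question}

For permutations, $F(x,q)$ is real-rooted in $x$ for each $q>0$; see Savage
and Visontai~\cite{SV}. This does not imply real-rootedness of the
coefficient of $q^n$. Joint asymptotic normality of $\des$ and $\maj$ is
known, even in conjugacy classes~\cite{KL}, as are sharp large deviations
for each statistic~\cite{BBFR}. Such estimates do not locate the zeros,
because the terms of $D_{M,n}(x)$ cancel to exponential order when $x<0$.
In 2026, Huang and Zhang~\cite{HZ} proved the Canfield--Corteel--Savage
conjecture for every $n$. We know of no other case of
Question~\ref{question} with an unbounded number of terms that has been
settled. We answer it for all large symmetric groups.

\begin{theorem}\label{thm:perm}
There is $N_0$ such that, if $M=\{1,\ldots,N\}$ with $N\ge N_0$ and
$0\le n\le\binom N2$, then all nonzero zeros of $D_{M,n}$ are negative and
simple.
\end{theorem}

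\begin{theorem}\label{thm:multi}
For each $\delta>0$ there is $N_1$ with the following property. If
$N\ge N_1$, $m\le N^{1/15}$, and $\delta N^2\le n\le(\frac12-\delta)N^2$,
then all nonzero zeros of $D_{M,n}$ are negative and simple.
\end{theorem}

All but $o(2^N)$ of the $2^{N-1}$ compositions $(m_1,\ldots,m_r)$ of $N$
have $m\le N^{1/15}$. Thus Question~\ref{question} has a positive answer for
a proportion $1-o(1)$ of the pairs $(M,n)$ with $|M|=N$ and
$0\le n\le\binom N2$. We do not settle the question in full. In particular,
our theorems do not contain that of~\cite{HZ}, and we do not compute $N_0$
or $N_1$. Standard facts about real-rooted polynomials~\cite{Pitman} give the
following consequence.

\begin{corollary}
Under the hypotheses of either theorem, $d\mapsto p(n,d)$ is strictly
log-concave on its support, which is an interval. If $w$ is uniform among the
permutations of $M$ with major index $n$, then $\des w$ is distributed as a
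constant plus a sum of independent Bernoulli variables, and each of its modes
is within $1$ of its mean.
\end{corollary}

We take from~\cite{HZ} the plan of counting sign changes by the phase at two
conjugate saddle points, and of matching this count with dominant monomials.
For Durfee polynomials the leading exponent has the form $n\zeta+s^2/\zeta$,
so the saddle is explicit. Here it is not, and all estimates must be uniform
in $M$, $n$, and $x$. After the preliminaries of Section~\ref{sec:prelim},
Section~\ref{sec:central} uses the Grace--Walsh--Szeg\H o theorem to reduce
the integrand for a multiset to a perturbation of
$\prod_j(e^{h-j\zeta}-1)/(h-j\zeta)$. The main step, Lemma~\ref{lem:key},
shows that the modulus of the integrand has a unique, nondegenerate maximum
on each relevant vertical line. Section~\ref{sec:outer} treats the outer
coefficients, and the range $n=O(N)$ for permutations. No computer
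calculation is used.

\section{Preliminaries}\label{sec:prelim}

We write $D=D_{M,n}$, $\alpha^+=\max\{\alpha,0\}$, $[k]=(1-q^k)/(1-q)$, and
$(x;q)_k=\prod_{0\le j<k}(1-xq^j)$. The letters $c,C$ denote positive
constants, absolute unless stated otherwise, and $A\asymp B$ means
$cB\le A\le CB$.

An index $d$ is \emph{dominant at} $y>0$ if
$p(n,d)y^d>\sum_{e\ne d}p(n,e)y^e$. Then $\sgn D(-y)=(-1)^d$, and larger
indices can be dominant only at larger radii. The extreme indices
$d_{\min},d_{\max}$ of the support of $p(n,\cdot)$ are each dominant
somewhere.

Let $\ell_1,\ldots,\ell_N$ be the concatenation of the blocks
$0,1,\ldots,m_i-1$ for $1\le i\le r$. Put $\Pi=\prod_\nu(1-q^{\ell_\nu+1})$,
and let $e_j$ be the $j$th elementary symmetric function of the numbers
$q^{\ell_\nu}$. MacMahon's identity~\cite{MacMahon} states that $F=A_N/\Pi$,
where
\[
 A_\nu(x)=(x;q)_{\nu+1}\sum_{k\ge0}x^k\prod_{i\le\nu}(1-q^{k+\ell_i+1}).
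\]
Shifting $k$ by one and expanding the product gives
\begin{equation}\label{eq:lagrange}
 xF(x,q)\,\Pi=(x;q)_{N+1}\sum_{j=0}^N\frac{(-1)^je_j}{1-xq^j}.
\end{equation}
We also have $A_0=1$ and
\begin{equation}\label{eq:rec}
 A_\nu(x)=(1-xq^\nu)A_{\nu-1}(x)-q^{\ell_\nu+1}(1-x)A_{\nu-1}(qx).
\end{equation}
Comparing coefficients and iterating, we obtain
\begin{equation}\label{eq:subsets}
 F_d(q)\,\Pi=q^{\binom{d+1}2}\sum_{|P|=d}\ \prod_{\nu\in P}
 q^{\ell_\nu}(1-q^{s'_\nu-\ell_\nu})\prod_{\nu\notin P}(1-q^{s_\nu+\ell_\nu+1}).
\end{equation}
Here $P\subseteq\{1,\ldots,N\}$, and $s_\nu,s'_\nu$ count the members and
nonmembers of $P$ below $\nu$. Within a block, $s'_\nu-\ell_\nu$ starts
nonnegative and changes only by dropping one after a member of $P$. It cannot
become negative unless a factor vanishes. So for $0<q<1$, all factors of a
nonzero term lie in $(0,1]$. We shall also use the symmetry and unimodality of
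$F_d$, due to Haglund~\cite[Section~5]{Haglund}:
\begin{equation}\label{eq:unimodal}
 p(n,d)=p(Nd-n,d),\qquad p(n-1,d)\le p(n,d)\quad(n\le Nd/2).
\end{equation}

The next lemma collects facts about separated zeros; compare
\cite{KSV,Lamprecht}.

\begin{lemma}\label{lem:mesh}
Let $m=1$ and $0<q<1$. Then $F_{d-1}F_{d+1}\le qF_d^2$. For all real
$\vartheta$ and $d$, the polynomial $\sum_ie^{-\vartheta^2(i-d)^2/2}F_ix^i$
has only negative zeros, and the ratio of consecutive zeros is at least $1/q$.
\end{lemma}
\begin{proof}
Call a polynomial $f$ with positive coefficients \emph{separated} if its zeros
$-y_1,-y_2,\ldots$ are real and $y_i<qy_{i+1}$. If $A$ and $B$ are positive on
the negative axis, then $A(x)f(x)-B(x)f(qx)$ has sign $(-1)^i$ at both $-y_i$
and $-y_i/q$. By \eqref{eq:rec} and induction, $F(x,q)$ is separated. The same
observation shows that $f\mapsto(f(x)-f(qx))/x$ preserves separation, as does
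reversing the coefficients. These operations reduce $F$ to a separated
quadratic with coefficients proportional to
\[
 F_{d-1}[N-d]/([2][d]),\qquad F_d,\qquad F_{d+1}[d+1]/([2][N-1-d]).
\]
A separated quadratic satisfies $f_1^2\ge[2]^2f_0f_2/q$, which gives the
inequality.

The zeros of $F(x,q)$ and $F(qx,q)$ interlace, so all real linear combinations
of these polynomials are real-rooted. By Laguerre's theorem, the Gaussian
multiplier preserves real-rootedness. By Obreschkoff's theorem, the zeros of
the two transformed polynomials therefore interlace weakly, which is the
second assertion. For both theorems see~\cite{RS}.
\end{proof}

For $w=\alpha+i\beta$, put
\[
 \lambda(w)=\frac{e^w-1}w,\qquad
 \psi(\alpha,\beta)=\log\frac{\lambda(\alpha)}{|\lambda(w)|},\qquad
 b(\alpha)=\max\{\pi,\tfrac23|\alpha|\}.
\]
On $|\beta|\le\frac65b(\alpha)$, let $u=\log\lambda$ be the branch that is real
on $\mathbb R$. Since $u''=w^{-2}-(2\sinh(w/2))^{-2}$, we have
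$|u''|\le Cb^{-2}$ and $|u'''|\le Cb^{-3}$ there. On $\mathbb R$, the function
$u'$ increases from $0$ to $1$, with $u'(-\alpha)=1-u'(\alpha)$ and
$c/(1+\alpha)\le u'(-\alpha)\le1/\alpha$ for $\alpha>0$. The function $\psi$ is
even in $\beta$, and $\partial_\beta\psi=\beta\kappa$, where
\[
 \kappa(\alpha,\beta)=\frac1{|w|^2}-\frac{(\sin\beta)/\beta}{2\cosh\alpha-2\cos\beta}.
\]

\begin{lemma}\label{lem:kernel}
There is $\delta_0\in(0,0.01)$ such that, with $b'=(1+2\delta_0)b$:
\begin{enumerate}
\item[\rm(i)] $\kappa\ge1/(12+|w|^2)$ for $|\beta|\le b'$, and
$\kappa\le\min\{\pi^{-2},\alpha^{-2}\}$ for $|\beta|\le\pi$;
\item[\rm(ii)] $\partial_\beta^2\psi=\Rea u''\asymp b^{-2}$ for $|\beta|\le b'$;
\item[\rm(iii)] $\psi(\alpha,\beta)\ge\psi(\alpha,b')$ for $|\beta|\ge b'$, and
$\psi\ge c\log(1+\beta^2/b^2)$ everywhere.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\beta>0$. The lower bound in (i) is equivalent to
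\[
 2\cosh\alpha-2\cos\beta\ge\frac{\sin\beta}\beta\Bigl(|w|^2+\frac{|w|^4}{12}\Bigr).
\]
The left side is at least $\alpha^2+\alpha^4/12+4\sin^2(\beta/2)$. For
$\beta\le\pi$, use $(1+\beta^2/6)\sin\beta\le\beta$ and
$\tan(\beta/2)\ge\beta/2+\beta^3/24$. For $\pi\le\beta\le2\pi$ the right side is
nonpositive, and for $2\pi\le\beta\le|\alpha|$ it is at most
$(2\alpha^2+\alpha^4/3)/(2\pi)$. The bound $\kappa\le\alpha^{-2}$ is immediate.
For $\beta\le\pi$, the product $\lambda(w)=\prod_{k\ge1}(1+e^{w/2^k})/2$ gives
\[
 \kappa=\sum_{k\ge1}\frac{2^{-k-1}\sin(\beta/2^k)/\beta}
 {\cosh(\alpha/2^k)+\cos(\beta/2^k)}
 \le\kappa(0,\beta)\le\kappa(0,\pi)=\pi^{-2}.
\]

The same product gives
\[
 \Rea u''=\sum_{k\ge1}\frac{1+\cosh(\alpha/2^k)\cos(\beta/2^k)}
 {2\cdot4^k(\cosh(\alpha/2^k)+\cos(\beta/2^k))^2}.
\]
For $\beta\le\pi$ all terms are positive, and a term with $2^k\asymp b$ is at
least $cb^{-2}$. For $\pi\le\beta\le\frac23|\alpha|$,
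\[
 \alpha^2\Rea u''\ge\frac{45}{169}-\Bigl(\frac{3\pi/4}{\sinh(3\pi/4)}\Bigr)^2>0.06.
\]
The bound on $u'''$ extends (ii) to $\beta\le b'$ when $\delta_0$ is small.

For (iii), put $X=\sinh^2(\alpha/2)$, so that
$|\lambda(w)|^2=4e^\alpha(X+\sin^2(\beta/2))/|w|^2$. For $\beta\ge b'$,
\[
 \frac{\alpha^2+\beta^2}{\alpha^2+b'^2}\ge1+\frac{2b'(\beta-b')}{\alpha^2+b'^2},
 \qquad
 \frac{X+\sin^2(\beta/2)}{X+\sin^2(b'/2)}\le1+\frac{\beta-b'}{2(X+\sin^2(b'/2))}.
\]
It suffices to have $4b'(X+\sin^2(b'/2))\ge\alpha^2+b'^2$. This holds because
$4b'X\ge\pi\alpha^2$, and either $b'\le|\alpha|$, or $b=\pi$ and
$b'\le4\sin^2(b'/2)$. The last assertion follows from this, (ii), and
$\psi\ge\log(\beta/(2+2|\alpha|))$.
\end{proof}

\section{Sign estimates in the central range}\label{sec:central}

Write $x=e^h$ and $q=e^{-\zeta}$, with $h=a+i\theta$ and $\zeta=\sigma+iv$. For
$0\le j\le N$ put
\[
 \alpha_j=a-j\sigma,\qquad b_j=b(\alpha_j),\qquad
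 \eta=\frac{1+\max_j|\alpha_j|}N.
\]
Thus $1/N\le\eta$, $|a|\le N\eta$, and $|\sigma|\le2\eta$. We fix a small absolute
constant $\tau\le0.01$, and then a much smaller one, $\varepsilon$. A point
$(a,\sigma)$ is \emph{admissible} if $m^2\eta\le\varepsilon$. In this section,
$o(1)$ tends to zero with $\varepsilon$, uniformly in all other data. Let
\[
 \mathcal B=\{(\theta,v):|\theta|\le\tau N/(4m),\ |v|\le\tau/(20m)\},
 \qquad \mathcal N=N!\big/\textstyle\prod_im_i!.
\]

\begin{lemma}\label{lem:product}
There is a holomorphic function $E$ on the polydisc $|h|<\tau N/m$,
$|\zeta|<\tau/m$, real at real points, with
\begin{equation}\label{eq:E}
 |\partial_h^i\partial_\zeta^kE|\le CN(m/N)^im^k\qquad(i+k\le3)
\end{equation}
on the polydisc of half the size, such that the following holds. Put
\[
 S(h,\zeta)=n\zeta+\sum_{j=0}^N\log\lambda(h-j\zeta)+E(h,\zeta),
\]
using the branch $u$ wherever it is defined. For admissible $(a,\sigma)$ and
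$x=e^{a+i\varphi}$,
\begin{equation}\label{eq:integral}
 \frac{xD(x)}{\mathcal N}=\frac1{2\pi}\sum_{\theta\in\varphi+2\pi\mathbb Z}
 \int_{(\theta,v)\in\mathcal B}e^{S(a+i\theta,\sigma+iv)}\,dv
 +O\bigl((C\varepsilon)^{N/2}e^{S(a,\sigma)}\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Insert the partial fraction expansion of $1/(1-e^w)$ into \eqref{eq:lagrange}.
Since $\sum(-1)^je_j=0$, this gives $xF=\sum_{k\in\mathbb Z}G(h+2\pi ik,\zeta)$,
where
\[
 G=\frac{(x;q)_{N+1}}\Pi\,I,\qquad I=\sum_{j=0}^N\frac{(-1)^je_j}{j\zeta-h}.
\]
The quantity $I$ is symmetric and multiaffine in the numbers $q^{\ell_\nu}$. If
these are all replaced by $1$, it becomes $I_0=N!\,\zeta^N/\prod_j(j\zeta-h)$.
On our polydisc they lie in the disc $|z-1|\le2m|\zeta|$. By the
Grace--Walsh--Szeg\H o coincidence theorem~\cite{RS}, they can all be replaced
by a single point of this disc without changing $I$. Write that point as
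$e^{-\gamma\zeta}$, with $|\gamma|\le4m$. Termwise integration gives
\[
 I=e^{-h\gamma}\Bigl(I_0-\int_0^\gamma e^{hk}(1-e^{-k\zeta})^N\,dk\Bigr).
\]
The integral is at most $4me^{4\tau N}(4m|\zeta|e^{4\tau})^N$ in modulus, and this
is at most $8\tau N(8\tau e^{1+8\tau})^N|I_0|<|I_0|/2$. Hence $I/I_0$ extends to a
zero-free holomorphic function with $\log|I/I_0|=O(N)$, equal to $1$ at $h=0$.
Define $E$ by
\[
 e^E=\frac I{I_0}\prod_\nu\lambda(-(\ell_\nu+1)\zeta)^{-1},\qquad E(0,0)=0.
\]
Then $e^{n\zeta}G=\mathcal Ne^S$. The Borel--Carath\'eodory and Cauchy
inequalities give \eqref{eq:E}.

We now apply Cauchy's formula on $|q|=e^{-\sigma}$ and bound the part outside
$\mathcal B$. Put $Y=\exp(\sum\alpha_j^+)/\prod m_i!$. From
$\lambda(\alpha)\ge e^{\alpha^+}/(1+|\alpha|)$ we get
$G(a,\sigma)\ge(c/\eta)^NY$.

Suppose that $|v|\le\tau/(20m)$ and $|\theta|>\tau N/(4m)$. Then
$N|\zeta|\le|\theta|/4$, so $I$ is the integral of
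$e^{hk}\prod_\nu(1-e^{-(k+\ell_\nu)\zeta})$ along the ray
$k=iy\sgn\theta$, $y\ge0$. As $\ell_1=0$,
\[
 |I|\le(C|\zeta|)^N\int_0^\infty y(y+m)^{N-1}e^{-3|\theta|y/4}\,dy
 \le(Cm|\zeta|)^N\theta^{-2}.
\]
Also $|\Pi|\ge(|\zeta|/2)^N\prod m_i!$. These terms therefore contribute at most
$(Cm)^NY\le(C\varepsilon)^NG(a,\sigma)$ to $xF$.

Suppose instead that $\tau/(20m)\le|v|\le\pi$. Choose $j_0$ minimizing
$|\alpha_j|$; then $|j-j_0|\eta\le1+3|\alpha_j|$ for all $j$. Average the
subharmonic function $\log|xF|$ over the points $(h+j_0z,\zeta+z)$ with
$|z|=\eta/3$. On this circle,
\[
 (\alpha_j-(j-j_0)\Rea z)^+\le\alpha_j^+-\mathbf1_{\alpha_j>0}(j-j_0)\Rea z+1,
\]
and the middle term on the right has mean zero. By \eqref{eq:lagrange},
$\log|xF|$ at $z=0$ is at most $CN+\sum\alpha_j^+$ minus the mean of $\log|\Pi|$.
For $1\le s\le m$, Jensen's formula shows that the mean of
$\log|1-e^{-s(\zeta+z)}|$ is at least $\log\max\{|1-q^s|,cs\eta\}$. Moreover,
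$|1-q^s|\ge c/m\ge cs/m^2$ for $s=1$ and for one of any two consecutive values of
$s$. This covers at least half the factors of $\Pi$. Hence
\[
 |xF|\le(C/\eta)^N(m^2\eta)^{N/2}Y\le(C\varepsilon)^{N/2}G(a,\sigma).\qedhere
\]
\end{proof}

At an admissible point, define, for complex $\theta$ and $v$,
\[
 Q(\theta,v)=\sum_{j=0}^N\frac{|\theta-jv|^2}{b_j^2},\qquad
 \xi^2=\frac{|\theta|^2}{N^2}+|v|^2.
\]
Put $H=Q(0,1)$, $V=\min_{v\in\mathbb R}Q(1,v)$, and
$\Lambda=\min\{N,\min_jb_j/|\sigma|\}\ge1/\varepsilon$. We have
\begin{equation}\label{eq:Q}
 V\le\sum_jb_j^{-2}\le C\Lambda,\quad V\le\frac{CN}{a^2},\quad
 \frac{|\theta-jv|^2}{b_j^2}\le\frac{CQ(\theta,v)}\Lambda,\quad
 Q(\theta,v)\ge\frac{cN\xi^2}{\eta^2}.
\end{equation}
For the first bound, $\sum b_j^{-2}\le C\min\{N,1/|\sigma|\}$. For the second,
take $v=\sigma/a$. For the last two, note that a linear function has modulus at
least a fixed fraction of its maximum on a fixed fraction of any interval. Apply
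this to $\lfloor\Lambda\rfloor+1$ consecutive indices $i$ including $j$, where
$b_i\le2b_j$, and to all indices, where $b_i\le\pi N\eta$.

By \eqref{eq:E} and \eqref{eq:Q}, the second differential of $E$ is $o(Q)$. Where
all $|\theta-jv|\le(1+2\delta_0)b_j$, the second and third differentials of $S$
are $O(Q)$ and $O(Q^{3/2}\Lambda^{-1/2})$, with $Q$ evaluated at the increment.

Let $L(\theta,v)=S(a,\sigma)-\Rea S(a+i\theta,\sigma+iv)$.

\begin{lemma}\label{lem:key}
At an admissible point, $L\ge c\Lambda\log(1+Q/\Lambda)$ on $\mathcal B$. The
function $L(\pi,\cdot)$ has a unique minimizer $v_*$ in $|v|\le\tau/(20m)$. It
satisfies
\[
 |\pi-jv_*|<(1+\delta_0)b_j\quad(0\le j\le N),\qquad
 L(\pi,v_*)+Q(\pi,v_*)\le CV,
\]
and $\Rea S_{\zeta\zeta}\asymp|S_{\zeta\zeta}|\asymp H$ at
$(a+i\pi,\sigma+iv_*)$. For $(\theta,v)\in\mathcal B$ with
$\theta\in\{\pi,3\pi,\ldots\}$,
\begin{equation}\label{eq:gap}
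 L(\theta,v)-L(\pi,v_*)\ge c\Lambda\log\bigl(1+Q(\theta-\pi,v-v_*)/\Lambda\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Let $L_0=\sum_j\psi(\alpha_j,\theta-jv)$. Lemma~\ref{lem:kernel}(iii), the third
bound in \eqref{eq:Q}, and concavity of the logarithm give
$L_0\ge c\Lambda\log(1+Q/\Lambda)$. The argument for the fourth bound gives
$L_0\ge cN\log(1+\xi^2/\eta^2)$. Since $E$ is real at real points,
$|L-L_0|\le CNm^2\xi^2$. On $\mathcal B$ we have $\xi\le1/m$, and so
\begin{equation}\label{eq:LL}
 L=(1+o(1))L_0.
\end{equation}
This proves the first assertion.

By Lemma~\ref{lem:kernel}, $L_0$ is bounded below by
\[
 T(\theta,v)=\sum_j\psi\bigl(\alpha_j,\min\{|\theta-jv|,(1+2\delta_0)b_j\}\bigr),
\]
whose $j$th term is nondecreasing in $|\theta-jv|$. The set of $v$ with
$|\pi-jv|\le b_j$ for all $j$ is an interval containing $0$. Its right endpoint
$v_1$ is $O(\eta)$. Clearly $T(\pi,\cdot)$ is nonincreasing for $v\le0$. We claim
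that it increases for $v_1\le v\le\tau/(20m)$.

Fix such a $v$, and put $y_j=jv-\pi$. Let $k$ be the least index with
$y_k\ge b_k$, and put $B=b_k$. Then $B\ge\pi$ and $|\alpha_k|\le3B/2$. The right
derivative satisfies
\begin{equation}\label{eq:Tprime}
 v^2\,\partial_vT(\pi,v)\ge\sum_{j<k}v\,(y_j+\pi)\,y_j\,\kappa(\alpha_j,y_j).
\end{equation}
Let $\alpha_*=a-\sigma\pi/v$. If $|\alpha_*|\le3B/2$, then $|\alpha_j|\le3B/2$ for
$\pi/v\le j\le k$. We keep the terms with $y_j<B$ and compare with integrals. By
Lemma~\ref{lem:kernel}(i), the sum in \eqref{eq:Tprime} is at least
\[
 \frac{B^3/3+\pi B^2/2}{12+13B^2/4}-\frac\pi6-O(v)\ge0.586-0.524-O(v),
\]
because the fraction increases with $B$. If $|\alpha_*|>3B/2$, convexity of
$j\mapsto|\alpha_j|$ gives $|\alpha_j|\ge|\alpha_*|$ for $j\le\pi/v$, and
$|\alpha_j|\le|\alpha_*|$ for $\pi/v\le j\le k$. We keep the terms with
$y_j<\pi$. Since $12+\pi^2<9\pi^2/4<\alpha_*^2$, the sum is at least
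\[
 \alpha_*^{-2}\Bigl(\frac12\cdot\frac{5\pi^3}6-\frac{\pi^3}6-O(v)\Bigr).
\]
Both bounds are positive if $\tau$ is small enough, which proves the claim.

Thus $T(\pi,\cdot)$ attains its minimum $T_0$ at some $v_0\in[0,v_1]$. Since
$T\le CQ$, and the minimizer of $Q(\pi,\cdot)$ is $O(\eta)$, we have $T_0\le CV$.
Let $U$ be the open interval on which $|\pi-jv|<(1+\delta_0)b_j$ for all $j$. On
$U$ we have $T=L_0$ and $\partial_v^2T\asymp H$. By \eqref{eq:Q}, $U$ contains all
$v$ with $H(v-v_0)^2\le c\Lambda$. The monotonicity just proved now gives
$T(\pi,v)\ge T_0+c\Lambda$ for $v\notin U$.

For $\theta\ge3\pi$, put $\hat v=\pi v/\theta$. Then
$T(\theta,v)\ge T(3\pi,3\hat v)\ge T(\pi,\hat v)$. If $\hat v\in U$, the last
inequality gains $cQ(\pi,\hat v)\ge cV$, by Lemma~\ref{lem:kernel}(ii). So
$T(\theta,v)\ge T_0+cV$ unless $\theta=\pi$ and $v\in U$. By \eqref{eq:LL},
\begin{equation}\label{eq:factor}
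 L(\theta,v)\ge(1+c)L(\pi,v_0)\qquad\text{unless $\theta=\pi$ and $v\in U$.}
\end{equation}
On $U$ we have $\partial_v^2L=\Rea S_{\zeta\zeta}\asymp H$ and $L\asymp Q$. This
proves the assertions about $v_*$, and \eqref{eq:gap} for $\theta=\pi$, $v\in U$.
Elsewhere, \eqref{eq:factor} gives $L(\theta,v)-L(\pi,v_*)\ge cL(\theta,v)$. Also
$Q(\theta-\pi,v-v_*)\le CQ(\theta,v)$, since $Q(\theta,v)\ge V$. The first
assertion completes the proof of \eqref{eq:gap}.
\end{proof}

By uniqueness and nondegeneracy, $v_*$ depends smoothly on $(a,\sigma)$. Evaluating
at $(a+i\pi,\sigma+iv_*)$, define
\[
 g(a,\sigma)=S_\zeta,\qquad \Psi(a,\sigma)=\Ima S-\tfrac12\arg S_{\zeta\zeta}.
\]
Here $g$ is real, and implicit differentiation gives
$\partial_\sigma g=|S_{\zeta\zeta}|^2/\Rea S_{\zeta\zeta}\asymp H$. Expand $S_\zeta$
about $(a,\sigma)$ and take real parts. The linear term drops out, leaving
\begin{equation}\label{eq:g}
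 |g(a,\sigma)-S_\zeta(a,\sigma)|\le CV\max_j(j/b_j)\le CV\sqrt{H/\Lambda}.
\end{equation}
An admissible point is a \emph{real saddle for} $d$ if $S_h(a,\sigma)=d+1$ and
$S_\zeta(a,\sigma)=0$.

\begin{lemma}\label{lem:sign}
\leavevmode
\begin{enumerate}
\item[\rm(i)] If $(a,\sigma)$ is admissible, $g=0$, and $\Psi=k\pi$ with
$k\in\mathbb Z$, then $\sgn D(-e^a)=(-1)^{k-1}$.
\item[\rm(ii)] If $(a,\sigma)$ is a real saddle for $d$, and $V$ is less than a
suitable absolute constant, then $d$ is dominant at $e^a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $g=0$, and take $\varphi=\pi$ in \eqref{eq:integral}. Put
$A=|e^S|(2\pi|S_{\zeta\zeta}|)^{-1/2}$, evaluated at $(a+i\pi,\sigma+iv_*)$. By
\eqref{eq:gap} and the bound on the third differential, Laplace's method evaluates
the term $\theta=\pi$ as $A(e^{i\Psi}+o(1))$. The terms $\theta\ge3\pi$ total at
most
\[
 CA\sum_{l\ge1}(1+Vl^2/\Lambda)^{-c\Lambda}\le CA\sum_{l\ge1}(1+l^2)^{-cV},
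\]
since $V\le C\Lambda$. The terms with $\theta<0$ are the complex conjugates of
these. The remainder is $o(A)$, because $L(\pi,v_*)\le CN$ and $H\le N^3$. This
proves (i) when $V\ge V_0$, for a large absolute constant $V_0$.

Now let $V\le V_0$, under the hypotheses of either part. By \eqref{eq:g},
$S_\zeta(a,\sigma)=O(V\sqrt{H/\Lambda})$. Write the Hessian form of $S$ at
$(a,\sigma)$ as $Q_0=V'\theta^2+H'(v-v'\theta)^2$. Since $Q_0\asymp Q$, we have
$V'\asymp V$ and $H'\asymp H$. Put $y=(S_h+v'S_\zeta)(a,\sigma)$. For
$Q\le c\Lambda$,
\begin{equation}\label{eq:taylor}
 S(a+i\theta,\sigma+iv)-S(a,\sigma)
 =iy\theta-\tfrac12Q_0+O\bigl((Q^{3/2}+VQ^{1/2})\Lambda^{-1/2}\bigr).
\end{equation}
Together with the first assertion of Lemma~\ref{lem:key}, this shows that
$\mathbf1_{\mathcal B}\,e^{S-S(a,\sigma)}$ differs from $e^{iy\theta-Q_0/2}$ by
$o(1)(1+Q)^{-2}$ on all of $\mathbb R^2$. Hence, uniformly in $\varphi$,
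\begin{equation}\label{eq:theta}
 xD(x)=\frac{\mathcal Ne^{S(a,\sigma)}}{\sqrt{2\pi H'}}
 \Bigl(\sum_{\theta\in\varphi+2\pi\mathbb Z}e^{iy\theta-V'\theta^2/2}
 +o(V^{-1/2})\Bigr).
\end{equation}
In (i), \eqref{eq:taylor} and $\arg S_{\zeta\zeta}=O(\sqrt{V/\Lambda})$ give
$y=k+o(\sqrt V)$. At $\varphi=\pi$ the bracket is then
$(-1)^k\sum e^{-V'\theta^2/2}+o(V^{-1/2})$, and this last sum is at least
$cV^{-1/2}$. In (ii) we have $y=d+1$. For small $V$, \eqref{eq:theta} shows that
$xD(x)$ equals $A'e^{i(d+1)\varphi}$ up to an error of at most $A'/10$, with $A'>0$
independent of $\varphi$. So $p(n,d)e^{(d+1)a}\ge0.9A'$, while
$e^aD(e^a)\le1.1A'$.
\end{proof}

Define
\[
 t(d)=n-\binom{d+1}2,\qquad \bar t(d)=\binom{N+1}2-n-\binom{N-d}2.
\]
For $0\le d\le N-1$, the first decreases, the second increases, and their sum is
$(d+1)(N-d)$.

\begin{proposition}\label{prop:central}
There are absolute constants $K,C_0\ge1$ with the following property. Suppose that
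$\min\{n,\binom N2-n\}\ge C_0m^4N$. Then the integers $d\in[0,N-1]$ with
$t(d),\bar t(d)\ge Km^2N$ form a nonempty interval $[d_-,d_+]$. The indices $d_\pm$
are dominant at radii $y_\pm$ such that $D$ has at least $d_+-d_-$ distinct zeros
in $(-y_+,-y_-)$.
\end{proposition}
\begin{proof}
We choose $\varepsilon_1$ small compared with $\varepsilon$, then $K$ and $R$
large, and finally $C_0$ large. The hypothesis implies $N\ge C_0m^4$. Put
$\rho_j=u'(\alpha_j)$.

We first show that if $t(d),\bar t(d)\ge Km^2N$, then $d$ has a real saddle with
$m^2\eta\le\varepsilon_1$. Write $(d+1,n)=\sum_{j=0}^N(1,j)U_j$, where $(U_j)$ is a
convex combination of the constant vector $(d+1)/(N+1)$ and the indicator of the
first or the last $d+1$ indices. The constant vector has weight
$2\min\{t,\bar t\}/(t+\bar t)$, so $\min\{U_j,1-U_j\}\ge cKm^2/N$. On the boundary
of the compact convex set $\{m^2\eta\le\varepsilon_1\}$, the operator
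$a\partial_a+\sigma\partial_\sigma$ sends $S(a,\sigma)-(d+1)a$ to
\[
 \sum_j\alpha_j(\rho_j-U_j)+O(N)\ge\sum_j(\alpha_j^+-U_j\alpha_j)-CN
 \ge cK\varepsilon_1N-CN>0.
\]
Here we used $\sum|\alpha_j|\ge cN^2\eta$. The minimum of this function on the set
is therefore interior, and is a real saddle.

Let $d=d_+$ be the largest index with $t(d)\ge Km^2N$. Then $t(d)\le2Km^2N$, so
$\binom{d+1}2\ge C_0m^4N/2$. Also $N-d\ge(\binom N2-n)/N\ge C_0m^4$. These imply
$(d+1)(N-d)\ge C_0m^4N/2$, and hence $\bar t(d)\ge Km^2N$. At the real saddle
$(a_+,\sigma_+)$ for $d$, \eqref{eq:E} gives $\sum\rho_j=d+1+O(m)$ and
$\sum j\rho_j=n+O(mN)$. Thus
\[
 t(d)+O(mN)=\sum_j(j-d-\tfrac12)(\rho_j-\mathbf1_{j\le d})\ge cN/\eta,
\]
so $\eta\ge c/(Km^2)$. If $\sigma_+\le0$, the $\rho_j$ would be nondecreasing,
giving $t(d)\ge\frac12(d+1)(N-d)-O(mN)$, which is false. If $|a_+|<R\sqrt N$, it
follows that $\sigma_+\ge c/(Km^2)$. Then $\sum\rho_j\le CKRm^2\sqrt N$, contrary to
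the lower bound on $d$. Therefore $|a_+|\ge R\sqrt N$.

The same argument applies to a real saddle $(a_-,\sigma_-)$ for $d_-$, on replacing
$\rho_j$, $d+1$, $n$, $t$ by $1-\rho_j$, $N-d$, $\binom{N+1}2-n$, $\bar t$. By
\eqref{eq:Q}, $V\le C/R^2$ at both saddles. Lemma~\ref{lem:sign}(ii) shows that
$d_\pm$ is dominant at $y_\pm=e^{a_\pm}$. We may assume that $d_-<d_+$, and then
$a_-<a_+$.

Put $\varrho=\varepsilon/(2m^2)$. The rectangle $[a_-,a_+]\times[-\varrho,\varrho]$
is admissible, and $|\sigma_\pm|\le\varrho/2$. On it, $S_{h\zeta}<0$ and
$S_{\zeta\zeta}\ge cN/\varrho^2$. Hence
$S_\zeta(a,\varrho)\ge S_\zeta(a_+,\varrho)\ge cN/\varrho$, and similarly
$S_\zeta(a,-\varrho)\le-cN/\varrho$. When $|\sigma|=\varrho$, we have
$V\le C/\varrho$ and $j/b_j\le C(1+|a|)/\varrho$. The error in \eqref{eq:g} is then
at most $C(\varepsilon_1/\varepsilon)N/\varrho$. So $g(a,\cdot)$ has exactly one
zero $\sigma(a)\in(-\varrho,\varrho)$, and it depends continuously on $a$.

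Evaluate $Q,H,V,\Lambda$ at $(a_\pm,\sigma_\pm)$. For $H(\sigma-\sigma_\pm)^2\le V$,
the $b_j$ change by bounded factors, by \eqref{eq:Q}. Since
$\partial_\sigma g\asymp H$, \eqref{eq:g} places $\sigma(a_\pm)$ in this interval.
The increment from the real saddle to $(a_\pm+i\pi,\sigma(a_\pm)+iv_*)$ thus has
$Q=O(V)$. Taylor's formula gives
\[
 |\Psi(a_\pm,\sigma(a_\pm))-\pi(d_\pm+1)|\le C\sqrt V<1.
\]
For $d_-<d<d_+$, take the least $a\in[a_-,a_+]$ with $\Psi(a,\sigma(a))=\pi(d+1)$.
These points increase with $d$, and $\sgn D(-e^a)=(-1)^d$ there by
Lemma~\ref{lem:sign}(i). With the two endpoints, they give $d_+-d_-$ sign changes.
\end{proof}

\section{Outer sign estimates and completion of the proofs}\label{sec:outer}

When Proposition~\ref{prop:central} applies, it remains to prove that
\begin{equation}\label{eq:goal}
 \text{every $d$ in $(d_{\min},d_-)\cup(d_+,d_{\max})$ is dominant at some radius.}
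\end{equation}
Indeed, $D$ then has $d_{\max}-d_{\min}$ distinct negative zeros, and these are all
its nonzero zeros.

We begin with multisets. Put $f(d,t)=p(\binom{d+1}2+t,d)$, and let $\phi(d)$ be the
sum of the $d$ smallest $\ell_\nu$. By \eqref{eq:subsets}, $f(d,t)=0$ for
$t<\phi(d)$.

\begin{lemma}\label{lem:outer-multi}
Fix $\delta>0$, let $N$ be large, and let $m\le N^{1/15}$. Suppose that
$\delta N\le d\le(1-\delta)N$ and $\phi(d)+\delta N\le t\le Km^2N$. Let
$t_j=t+\omega j-j^2/2$ $(j\in\mathbb Z)$ be integers, where $|\omega|\ge\delta N$.
Then $f(d,t)>\sum_{j\ne0}f(d+j,t_j)y^j$ for some $y>0$.
\end{lemma}
\begin{proof}
Constants in this proof may depend on $\delta$. For $\chi\in\mathbb R$ and
$\sigma>0$, put
\[
 \Phi(\chi,\sigma)=\sum_\nu\log\frac{1+e^{\chi-\ell_\nu\sigma}}{1-e^{-(\ell_\nu+1)\sigma}}.
\]
By \eqref{eq:subsets}, for every index $k$,
\begin{equation}\label{eq:chernoff}
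 \sum_sf(k,s)e^{-\sigma s}\le e_k/\Pi\le e^{\Phi(\chi,\sigma)-\chi k}.
\end{equation}
The function $t\sigma-\chi d+\Phi$ tends to infinity at the boundary of its domain.
Let $\Phi_*$ be its minimum, attained at $(\chi,\sigma)$. With
$\pi_\nu=1/(1+e^{\ell_\nu\sigma-\chi})$, we have
\[
 \sum_\nu\pi_\nu=d,\qquad
 t=\sum_\nu\ell_\nu\pi_\nu+\sum_\nu\frac{\ell_\nu+1}{e^{(\ell_\nu+1)\sigma}-1}.
\]
Each term of the last sum lies in $[1/\sigma-m/2,1/\sigma]$. The entropy of
independent Bernoulli variables with means $\pi_\nu$ is at most $N\log2$, and equals
\[
 \sum_\nu\log(1+e^{\chi-\ell_\nu\sigma})-\chi d+\sigma\sum_\nu\ell_\nu\pi_\nu
 \ge\sigma\Bigl(\sum_\nu\ell_\nu\pi_\nu-\phi(d)\Bigr).
\]
It follows that $c/m^2\le\sigma\le C$. For arguments at least $\sigma/2$, we have
$\Phi_{\sigma\sigma}\le B:=CNm^4$. Apply \eqref{eq:chernoff} with $k=d+j$, and with
$\sigma-\sgn(\omega j)\delta N/B$ in place of $\sigma$. With
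$y=e^{\chi-\omega\sigma}$, this gives
\[
 f(d+j,t_j)y^j\le\exp\bigl(\Phi_*-|j|\delta^2N^2/(2B)\bigr)\qquad(j\ne0).
\]
It suffices to show that $\log f(d,t)\ge\Phi_*-o(N/m^4)$.

Put $\mathcal E=C'm^2\log^2N$, with $C'$ large, and $\Delta=2\sqrt{B\mathcal E}$. The
bound on $m$ gives $\Delta=o(N/m^4)$. Now let $(\chi,\sigma)$ be the minimizer for
$t-\Delta$ in place of $t$; it satisfies bounds of the same form. A sum of
independent Bernoulli variables with integer mean has that mean as a
mode~\cite{Pitman}. Hence $e_d/\Pi\ge e^{\Phi-\chi d}/(N+1)$.

Let $k=m+\lceil2\sigma^{-1}\log N\rceil$. Modify each $d$-set $P$ in
\eqref{eq:subsets} to a $d$-set that omits $1,\ldots,k$ and contains
$k+1,\ldots,2k$, changing at most $3k$ positions. This map is at most
$(N+1)^{3k}$-to-one, and changes $\prod_{\nu\in P}q^{\ell_\nu}$ by a factor at most
$e^{3km\sigma}$. For a modified set, the other factors have product at least
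$(1-q)^k(1-N^{-2})^N$. Therefore
\[
 \sum_sf(d,s)e^{-\sigma s}\ge e^{\Phi-\chi d-\mathcal E}.
\]
By \eqref{eq:chernoff} at $\sigma\pm\Delta/B$, the terms with
$s\notin[t-2\Delta,t]$ total at most $2e^{\Phi-\chi d-2\mathcal E}$. Since
$t\sigma-\chi d+\Phi\ge\Phi_*$, some $s\in[t-2\Delta,t]$ has
$\log f(d,s)\ge\Phi_*-C\Delta-2\mathcal E$. Finally, $f(d,t)\ge f(d,s)$ by
\eqref{eq:unimodal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Proposition~\ref{prop:central} applies for large $N$. We verify \eqref{eq:goal},
using Lemma~\ref{lem:outer-multi} with a smaller $\delta$.

Let $d_+<d<d_{\max}$. Since $t(d_{\max})\ge\phi(d_{\max})$, we have
$\phi(d)+d\le t(d)\le Km^2N$. Thus $d=\sqrt{2n}+o(N)$, and the lemma applies with
$t_j=t(d+j)$ and $\omega=-d-\frac12$.

Let $d_{\min}<d<d_-$. By \eqref{eq:unimodal}, $p(n,k)=f(k,\bar t(k)-N)$ for all
$k$. Hence $0\le\bar t(d)\le Km^2N$, and $N-d=\sqrt{N^2-2n}+o(N)$. The quantity
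$\bar t(k)-N-\phi(k)$ is nonnegative at $k=d_{\min}$, and grows by at least
$N-d-m$ at each step up to $k=d$. So the lemma applies with $t_j=\bar t(d+j)-N$ and
$\omega=N-d-\frac12$.
\end{proof}

From now on $m=1$, and we put $\bar d=N-1-d$. Formula \eqref{eq:subsets} expresses
$q^{-\binom{d+1}2}F_d(q)$ as a weighted sum over lattice paths from $(0,0)$ to
$(\bar d,d)$. A horizontal step at height $i$ has weight $[i+1]$, and so does a
vertical step at abscissa $i$. In particular, $p(n,d)>0$ exactly when
$0\le t(d)\le d\bar d$, so the support of $p(n,\cdot)$ is an interval.

For $0<q<1$, define random variables $X_d$ and $Y_k$ by
\[
 \mathbb P(X_d=t)=\frac{f(d,t)q^{\binom{d+1}2+t}}{F_d(q)},\qquad
 \mathbb P(Y_k=i)=\frac{q^i}{[k]}\quad(0\le i<k).
\]
With $k=\min\{d,\bar d\}+1$, put $\mu_d=N\,\mathbb EY_k$ and
$s_d^2=N\operatorname{Var}Y_k$.

\begin{lemma}\label{lem:llt}
Fix $q_1<1$. As $N\to\infty$, uniformly for $N^{-19/20}\le q\le q_1$,
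$1\le d\le N-2$, and $t\in\mathbb Z$, we have $s_d^2\asymp Nq$ and
\[
 \sqrt{2\pi}\,s_d\,\mathbb P(X_d=t)=e^{-(t-\mu_d)^2/(2s_d^2)}+o(1).
\]
\end{lemma}
\begin{proof}
Constants may depend on $q_1$. By symmetry assume $d\le\bar d$. To sample $X_d$,
choose a path with probability proportional to its weight, and add an independent
copy of $Y_k$ for each step of weight $[k]$.

Let $l=\lceil3\log N/\log(1/q)\rceil$. Let $Z$ be the sum of $q^k$ over the steps
of weight $[k]$ with $k\le l$, excluding horizontal steps at height $d$. Divide all
path weights by $[d+1]^{\bar d}(1-q)^{-d}$. Each normalized weight is at most
$e^{-cZ}$. The paths that start with $l$ horizontal steps and then $\min\{l,d\}$
vertical steps form a fraction at least $N^{-2l}$ of all paths. Their normalized
weights are at least $(1-q)^l(1-N^{-3})^N$. Hence $Z\le C\log^2N$ with probability
at least $1-1/N$.

The mean and variance of $Y_k$ are within $O(k^2q^k)$ of their limits as
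$k\to\infty$, and $d^3q^d=O(1)$. Given a path with $Z\le C\log^2N$, the mean and
variance of $X_d$ are therefore $\mu_d+O(\log^4N)$ and $s_d^2+O(\log^4N)$. Here
$s_d^2\asymp Nq\ge N^{1/20}$. The third absolute central moments of the summands
total $O(Nq)$, so Lyapunov's central limit theorem applies. The conditional law is
a convolution of log-concave laws, and is thus log-concave. For such laws, a central
limit theorem with variance tending to infinity implies a uniform local limit
theorem~\cite{Bender}. Averaging over paths proves the lemma.
\end{proof}

Let $0<n<\binom N2$ and $1\le d\le N-2$, and suppose that $\mu_d=t(d)$ for some $q$
in the range of Lemma~\ref{lem:llt}. Note that $q\asymp t(d)/N$. Put
$y=(F_{d-1}/F_{d+1})^{1/2}$. Lemma~\ref{lem:mesh} gives
$F_{d+j}y^j\le q^{j^2/2}F_d$. Since $p(n,0)=p(n,N-1)=0$, Lemma~\ref{lem:llt} yields,
for $0\le d+j\le N-1$,
\begin{equation}\label{eq:ratio}
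 \frac{p(n,d+j)y^j}{p(n,d)}
 =\frac{F_{d+j}y^j}{F_d}\cdot\frac{\mathbb P(X_{d+j}=t(d+j))}{\mathbb P(X_d=t(d))}
 \le Cq^{j^2/2},
\end{equation}
where $C$ depends only on $q_1$.

\begin{lemma}\label{lem:outer-perm}
There is an absolute constant $C_1\ge C_0$ such that \eqref{eq:goal} holds for large
$N$ whenever $\min\{n,\binom N2-n\}\ge C_1N$.
\end{lemma}
\begin{proof}
Complementing the letters gives $p(n,d)=p(\binom N2-n,\bar d)$, and replaces $t$ by
$\bar t-N$. So it suffices to treat indices with $d+1\le t(d)\le KN$. These satisfy
$d\ge c\sqrt{C_1N}$ and $\bar d\ge C_1-1$. Put $k=\min\{d,\bar d\}$, which we may
assume is at least $4K$. Since $\mathbb EY_{k+1}$ increases with $k$ and $q$, the
solution of $\mu_d=t(d)$ satisfies $cN^{-1/2}\le q\le q_1$, where $q_1<1$ depends
only on $K$.

Choose $J$, depending only on $K$, so that the bounds in \eqref{eq:ratio} with
$|j|>J$ sum to less than $1/2$. For $1\le|j|\le J$,
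\[
 |\mu_{d+j}-\mu_d|\le CN(k+J)q_1^{k-J}\le d/2
\]
when $C_1$ and $N$ are large. Indeed, either $k=d\ge\sqrt N$, or $d\ge(N-1)/2$ and
$k\ge C_1-1$. As $|t(d+j)-t(d)|\ge d$ and $s_{d+j}^2\le CN$, the corresponding ratio
in \eqref{eq:ratio} is at most $Ce^{-cC_1}+o(1)$. Thus $d$ is dominant at $y$.
\end{proof}

When $n=O(N)$, an index need not be dominant anywhere, and we use local limits
instead. For $d_{\min}<d<d_{\max}$, put $R_d=p(n,d)^2/(p(n,d-1)p(n,d+1))$.

\begin{lemma}\label{lem:limit}
Consider a sequence of triples $(N,n,d)$ with $N\to\infty$, $n\le C_1N$,
$d_{\min}<d<d_{\max}$, and $R_d$ bounded. Along a subsequence, $R_d$ tends to a
limit greater than $1$, and for suitable $y>0$,
\[
 \sum_j\frac{p(n,d+j)}{p(n,d)}(yx)^j\longrightarrow\sum_j\gamma_jx^j
\]
locally uniformly on $\mathbb C\setminus\{0\}$. Here $\gamma_{\pm1}>0$, and all zeros
of the limit are negative and simple.
\end{lemma}
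\begin{proof}
We pass to subsequences freely. Put $t=t(d)$, so that $t>d\ge2$. We first exclude
two cases.

Suppose that $t\le N^{1/10}$. For $k=d\pm1$, the path formula gives
\[
 p(n,k)\le\binom{N-1}k\binom{N-2+t(k)}{t(k)}\le\frac{2N^{k+t(k)}}{k!\,t(k)!}.
\]
A fraction at least $1/(2t)$ of the paths to $(\bar d,d)$ have a vertical step among
their first $\lfloor N/t\rfloor$ steps. As $\lfloor N/t\rfloor>d$, all later steps
then have weight $[k]$ with $k\ge2$. Hence
\[
 p(n,d)\ge\frac1{2t}\binom{N-1}d\binom{N-1-\lfloor N/t\rfloor}t
 \ge\frac{cN^{d+t}}{t\,d!\,t!}.
\]
Since $t(d-1)=t+d$ and $t(d+1)=t-d-1$, we get $R_d\ge cN/t^3$, a contradiction.

MacMahon's identity, and the path whose vertical steps come first, give the
coefficientwise bounds
\begin{equation}\label{eq:crude}
 q^{\binom{d+1}2}[d+1]^{\bar d}\le F_d(q)\le[d+1]^N.
\end{equation}
Suppose that $d$ is fixed and $n/N$ has a positive limit. This limit is at most
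$d-1$, because $p(n,d-1)>0$. Choose $q>0$ so that the distribution given by the terms
of $[d+1]^{\bar d}$ has mean $t$; then $q$ converges in $(0,\infty)$. The local limit
theorem and \eqref{eq:crude} give
\[
 R_d\ge e^{-o(N)}\Bigl(\frac{[d+1]^2}{[d][d+2]}\Bigr)^N
 =e^{-o(N)}\Bigl(1+\frac{q^d}{[d][d+2]}\Bigr)^N,
\]
again a contradiction.

Thus $t>N^{1/10}$, and either $n/N\to0$ or $d\to\infty$. In both cases the solution
of $\mu_d=t$ lies in the range of Lemma~\ref{lem:llt}, for some fixed $q_1$. By
\eqref{eq:ratio},
\[
 R_d\ge cF_d^2/(F_{d-1}F_{d+1})\ge c/q.
\]
So $q\to q_0\in(0,1)$, and consequently $d\to\infty$. If $Nq^d\ge N^{1/3}$, then
$d=O(\log N)$, and \eqref{eq:crude} gives $R_d\ge\exp(cN^{1/3}-C\log^2N)$. Hence
$Nq^d<N^{1/3}$. For fixed $j$ it follows that $\mu_{d+j}-\mu_d=o(\sqrt N)$ and
$s_{d+j}/s_d\to1$. Since $d=O(\sqrt N)$, we may assume that $d/s_d\to\vartheta$ and
$F_{d+j}y^j/F_d\to f_j$ for every $j$.

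Now \eqref{eq:ratio} gives the stated convergence, with
$\gamma_j=f_je^{-\vartheta^2j^2/2}$. We have $\gamma_1=\gamma_{-1}\le\sqrt{q_0}$ and
$R_d\to\gamma_1^{-2}$, so $\gamma_{\pm1}>0$ and the limit of $R_d$ exceeds $1$. The
Laurent polynomials $\sum_je^{-\vartheta^2j^2/2}F_{d+j}(yx)^j/F_d$ have the same
limit. By Lemma~\ref{lem:mesh}, their zeros are negative, with consecutive ratios at
least $1/q_1$. Hurwitz's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
Proposition~\ref{prop:central} and Lemma~\ref{lem:outer-perm} settle the case
$\min\{n,\binom N2-n\}\ge C_1N$. By complementation we may assume $n\le C_1N$.
Suppose that, along a sequence with $N\to\infty$, the polynomial $D$ has a zero
$z\ne0$ that is nonreal or multiple. By Lemma~\ref{lem:limit}, eventually $R_d>1$ for
all $d$, so $p(n,\cdot)$ is log-concave.

Choose $d$ maximizing $p(n,d)|z|^d$. Pass to a subsequence along which $z/|z|$
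converges and all the limits $\pi_j=\lim p(n,d+j)|z|^j/p(n,d)$ exist. They lie in
$[0,1]$, and $\pi_0=1$.

Suppose that three consecutive limits $\pi_{j-1},\pi_j,\pi_{j+1}$ are positive. Then
$R_{d+j}$ is bounded, and Lemma~\ref{lem:limit} applies at $d+j$. As
$\gamma_{\pm1}>0$, the ratio $|z|/y$ has a finite positive limit. Otherwise,
log-concavity shows that at most two of the $\pi_j$ are positive, and that they are
adjacent. It also shows that $\sum_jp(n,d+j)(|z|x)^j/p(n,d)$ converges locally
uniformly on $\mathbb C\setminus\{0\}$ to the corresponding monomial or binomial.

In either case, a rescaling of $D$ converges to a function with only simple negative
zeros, and the rescaled point $z$ converges to one of those zeros. By Hurwitz's
theorem, a small disc centred there eventually contains exactly one zero, counted
with multiplicity. By conjugation that zero is real. So $z$ is real and simple, a
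contradiction. Since $D$ has nonnegative coefficients, its nonzero real zeros are
negative.
\end{proof}

\end{document}
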